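\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{The Maximum Multiplicity of an Eigenvalue is Tractable for Partial 3-Trees and NP-Hard for Partial 4-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the treewidth up to which the maximum eigenvalue multiplicity $M(G)$ of the real symmetric matrices with graph $G$ can be computed. Across a cut set of three vertices, $M(G)$ obeys a formula with 29 terms, valid over every field. As a result, $M(G)$ can be found in linear time for all partial 3-trees, and for these graphs it is the same over every infinite field. All three statements fail at the next step. No finite formula exists for cut sets of four vertices, the real and complex values can differ for a partial 4-tree, and computing $M(G)$ for partial 4-trees is NP-hard.
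\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices, and let $S(G)$ be the set of real symmetric $n$-by-$n$ matrices whose nonzero off-diagonal entries lie exactly at the edges of $G$. The diagonal is unrestricted, so any eigenvalue may be shifted to $0$. The largest multiplicity of an eigenvalue of a matrix in $S(G)$ is therefore
$$M(G)=\max\{\nul A: A\in S(G)\},$$
and $n-M(G)$ is the minimum rank of $G$. The same definition over a field $F$ gives $M_F(G)$. We omit the subscript when the field is clear.

Fiedler \cite{F} showed that $M(G)=1$ only for paths. Johnson and Leal Duarte \cite{JLD} found $M(G)$ for all trees, and Sinkovic \cite{Si} found it for partial 2-paths. Johnson, Loewy and Smith \cite{JLS} listed the graphs with $M(G)=2$. These are all partial 2-trees, and the list is the same over every infinite field. A basic tool in this subject is reduction across a small cut set. There is a formula with two terms for a cut vertex \cite{BFH,Hs}. Van der Holst \cite{vdH} gave one with six terms for a cut set of two vertices, and it makes the partial 2-trees accessible by recursion. For unrestricted graphs, on the other hand, minimum rank can encode incidence configurations and depends on the field \cite{BFHRS,KR}.

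Our aim is to find where the first kind of behavior ends and the second begins. We show that cut set formulas, independence of the field and efficient computation all extend to order three, and that all three fail at order four (Theorem \ref{main}).

The positive part treats boundary data as Lagrangian subspaces, an idea used by Colin de Verdi\`ere \cite{CdV}. The negative part computes with cross-ratios, in the tradition of von Staudt. Its new ingredient is a graph of treewidth four that tests whether a cross-ratio is at most $1/4$. The closest hardness result known to us is that of Hlin\v{e}n\'y \cite{Hl}, on the representability of matroids of bounded branch-width. By contrast, the related minrank parameter is tractable for every bounded treewidth over a fixed finite field \cite{PW}.

\section{Partial $k$-trees and preliminaries}

A {\em tree decomposition} of $G$ is a tree whose nodes carry sets of vertices, called {\em bags}. Each edge of $G$ must lie in a bag, and the bags containing a given vertex must form a nonempty subtree. The graph $G$ is a {\em partial $k$-tree}, or has treewidth at most $k$, if it has a tree decomposition whose bags have at most $k+1$ vertices.

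Until Section 4, $F$ is an arbitrary field. It is convenient to allow linear constraints as well as edges.

\begin{Dn}
A {\em system} $\Gamma$ consists of a finite vertex set $V$, a multiset of edges, and a multiset of {\em constraints}. A constraint is a subset of $V$ with one, two or three elements. A {\em realization} of $\Gamma$ is a matrix
$$\hat A=\begin{bmatrix}A&P^t\\ P&0\end{bmatrix}$$
of the following kind. The block $A$ is symmetric, is indexed by $V$ and has an arbitrary diagonal. Each edge receives a nonzero weight, and for $u\neq v$ the entry $a_{uv}$ is the sum of the weights of the edges joining $u$ and $v$. The block $P$ has one row for each constraint, and the support of that row is exactly the constraint. We write $M(\Gamma)$ for the largest nullity of a realization.
\end{Dn}

A simple graph is a system without constraints, and the two meanings of $M$ then agree. In a union $\Gamma_1\cup\Gamma_2$, the multisets of edges and of constraints are added. The realizations of the union are the sums $\hat A_1+\hat A_2$ of realizations of the parts, padded with zeros so that they overlap only on the common vertices. If there are $k$ common vertices, we speak of a {\em separation of order $k$}.

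For a subspace $W\subseteq F^V$, let $A|_W$ be the restriction to $W$ of the bilinear form $A$, and let $\rad(A|_W)$ be its radical.

\begin{La}\label{null}
For any symmetric $A$ and any $P$,
$$\nul\hat A=\dim\ker P^t+\dim\rad(A|_{\ker P}).$$
\end{La}
\begin{proof}
A null vector is a pair $(x,y)$ with $Px=0$ and $Ax=-P^ty$. A suitable $y$ exists exactly when $x\in\rad(A|_{\ker P})$, and it is then unique modulo $\ker P^t$.
\end{proof}

\begin{La}\label{diag}
If $f_1,f_2,f_3$ are pairwise independent linear functionals on a plane, then every symmetric bilinear form on the plane is a combination of the forms $f_i\otimes f_i$. Hence, if $|C|\le3$ and $\alpha\in F^C$ has no zero entry, every symmetric form on $\alpha^\perp$ is the restriction of a diagonal matrix.
\end{La}
\begin{proof}
We have $f_3=\beta f_1+\gamma f_2$ with $\beta\gamma\ne0$, so the span of the three forms contains $f_1\otimes f_2+f_2\otimes f_1$. This also gives the second statement for $|C|=3$. For $|C|\le2$ we have $\dim\alpha^\perp\le1$, and the statement is clear.
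\end{proof}

The next lemma turns any system into a graph.

\begin{La}\label{twin}
Let $\Gamma'$ arise from $\Gamma$ by replacing a constraint $C$ with two new vertices $y,y'$, each joined by one edge to every vertex of $C$. Then $M(\Gamma')=M(\Gamma)+1$.
\end{La}
\begin{proof}
Repeating the row and column of $C$ in a realization of $\Gamma$ gives a realization of $\Gamma'$ whose nullity is larger by one.

Conversely, take a realization of $\Gamma'$. Suppose that one of the new vertices, say $y$, has diagonal entry zero. Deleting $y'$ leaves a realization of $\Gamma$ and lowers the nullity by at most one.

Otherwise, eliminate $y'$ by a Schur complement. This keeps the nullity and subtracts from $A$ a symmetric matrix $E$ supported on $C\times C$. Then change the diagonal entry of $y$ to zero, which lowers the nullity by at most one. The row of $y$ is now a constraint row with support $C$. By Lemmas \ref{null} and \ref{diag}, we may replace $E$ by a diagonal matrix without changing the nullity. The result is a realization of $\Gamma$.
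\end{proof}

\section{Separations of order at most three}

Let $B$ be a set of vertices of $\Gamma$, let $\hat A$ be a realization, and let $I$ consist of all the indices of $\hat A$ outside $B$. Define
$$L(\hat A)=\{(z_B,(\hat Az)_B):(\hat Az)_I=0\},\qquad
\iota(\hat A)=\dim\{z:z_B=0,\ \hat Az=0\}.$$
For a subspace $L\subseteq F^B\times F^B$, put $\bar L=\{(x,-y):(x,y)\in L\}$. Note that $L(-\hat A)=\overline{L(\hat A)}$. For a symmetric form $Q$ on a subspace $W\subseteq F^B$, put
$$L(W,Q)=\{(x,y):x\in W,\ y^tx'=Q(x,x')\text{ for all }x'\in W\}.$$
This space has dimension $|B|$.

\begin{La}\label{bdry}
\begin{enumerate}
\item[(a)] $L(\hat A)=L(W,Q)$ for some $W$ and $Q$.
\item[(b)] If $\Gamma_1$ and $\Gamma_2$ have exactly the vertices $B$ in common, then
$$\nul(\hat A_1+\hat A_2)=\iota(\hat A_1)+\iota(\hat A_2)+\dim\bigl(L(\hat A_1)\cap\overline{L(\hat A_2)}\bigr).$$
\end{enumerate}
\end{La}
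\begin{proof}
The columns of $\hat A$ indexed by $I$ have rank $|I|-\iota(\hat A)$, and by symmetry so do the rows. Thus $K=\{z:(\hat Az)_I=0\}$ has dimension $|B|+\iota(\hat A)$. The map from $K$ onto $L(\hat A)$ has a kernel of dimension $\iota(\hat A)$, so $\dim L(\hat A)=|B|$.

If $z,z'\in K$ map to $(x,y)$ and $(x',y')$, then $y^tx'=z^t\hat Az'=x^ty'$. Therefore $Q(x,x')=y^tx'$ is a well defined symmetric form on the space $W$ of first components. We get $L(\hat A)\subseteq L(W,Q)$, and the dimensions agree. This proves (a).

A null vector of $\hat A_1+\hat A_2$ is a pair $(z_1,z_2)\in K_1\times K_2$ whose images satisfy $x_1=x_2$ and $y_1=-y_2$. This proves (b).
\end{proof}

\begin{Dn}
For $|B|=3$, the {\em types on $B$} are the 29 systems with vertex set $B$ in Table B1. For $B=\{u,v\}$ there are six types. Two have no constraint, and either one edge or none. The other four have no edge, and their constraints are $\{u\}$; $\{v\}$; $\{u,v\}$; and both $\{u\}$ and $\{v\}$. For $B=\{u\}$ there are two types, with and without the constraint $\{u\}$. For $B=\emptyset$ the only type is the empty system.
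\end{Dn}

In a realization $T$ of a type, the rows of $P$ are independent. Consequently $\iota(T)=0$ and $L(T)=L(\ker P,A|_{\ker P})$.

\begin{La}\label{types}
Let $|B|\le3$.
\begin{enumerate}
\item[(a)] Every $L(W,Q)$ equals $L(T)$ for a realization $T$ of some type.
\item[(b)] If $T$ and $T'$ realize the same type, then $T=cDT'D+\Delta$, where $c\neq0$, $D$ is invertible and diagonal, and $\Delta$ is diagonal and supported on $B$.
\end{enumerate}
\end{La}
\begin{proof}
(a) We treat $|B|=3$; the smaller cases are the same and simpler. The rows mentioned are those of Table B1.

If $W=F^B$, use row 1. Let $W=\alpha^\perp$ be a plane. If $\alpha$ has support $\{u\}$, then $x_v,x_w$ are coordinates on $W$. If it has support $\{u,v\}$, then $x_u,x_w$ are coordinates. In these coordinates $Q$ has one off-diagonal entry, which may or may not vanish, so row 2 or row 3 applies. If $\alpha$ has full support, row 4 applies by Lemma \ref{diag}.

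If $W$ is a line, then $Q$ is the restriction of a diagonal matrix. We use row 5, 6 or 7 according as a spanning vector of $W$ has one, two or three nonzero entries. If $W=0$, use row 8.

(b) With one exception, the graph of the off-diagonal entries of $T$ is a forest. We then take $c=1$ and choose $D$ one index at a time, moving outward along each tree. The exception is the triangle on $B=\{u,v,w\}$. Let $q_{uv},q_{uw},q_{vw}$ be the ratios of the off-diagonal entries of $T$ to those of $T'$. Take
$$c=q_{uv}q_{uw}q_{vw},\qquad D=\mathrm{diag}(q_{vw}^{-1},q_{uw}^{-1},q_{uv}^{-1}).$$
In every case, the matrix $\Delta$ then corrects the diagonal on $B$.
\end{proof}

\begin{Tm}\label{formula}
Let the systems $\Gamma_1$ and $\Gamma_2$ have exactly the vertices $B$ in common, where $|B|\le3$. Then, over any field,
\begin{equation}\label{sep}
M(\Gamma_1\cup\Gamma_2)=\max_\tau\,\bigl(M(\Gamma_1\cup\tau)+M(\Gamma_2\cup\tau)\bigr)-|B|,
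\end{equation}
where $\tau$ runs over the types on $B$.
\end{Tm}
\begin{proof}
Write $L_i=L(\hat A_i)$ and $\iota_i=\iota(\hat A_i)$.

First let $\hat A_1+\hat A_2$ attain $M(\Gamma_1\cup\Gamma_2)$. By Lemmas \ref{bdry}(a) and \ref{types}(a), some type $\tau$ has a realization $T$ with $L(T)=L_1$. Lemma \ref{bdry}(b) gives
$$\nul(\hat A_1-T)=\iota_1+|B|,\qquad \nul(\hat A_2+T)=\iota_2+\dim(L_1\cap\bar L_2).$$
These two numbers add up to $M(\Gamma_1\cup\Gamma_2)+|B|$. So the left side of (\ref{sep}) is at most the right side.

Now fix a type $\tau$. Let $\hat A_1+T$ attain $M(\Gamma_1\cup\tau)$, and let $\hat A_2+T'$ attain $M(\Gamma_2\cup\tau)$. We may multiply the second matrix by a nonzero scalar, apply a diagonal congruence to it, and move diagonal entries on $B$ between its two summands. None of these steps changes its nullity. By Lemma \ref{types}(b) we may therefore assume that $T'=-T$. With $L=L(T)$, the two nullities are
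$$\iota_1+\dim(L_1\cap\bar L)\quad\text{and}\quad\iota_2+\dim(\bar L_2\cap\bar L).$$
Both intersections lie in $\bar L$, which has dimension $|B|$. Hence
$$\dim(L_1\cap\bar L_2)\ge\dim(L_1\cap\bar L)+\dim(\bar L_2\cap\bar L)-|B|.$$
Applying Lemma \ref{bdry}(b) to $\hat A_1+\hat A_2$ gives the reverse inequality.
\end{proof}

\begin{Rk}
When the $\Gamma_i$ are graphs, each term of (\ref{sep}) refers to a slightly modified multigraph. By Lemma \ref{null}, a constraint $\{u\}$ amounts to deleting $u$. A constraint $\{u,v\}$ amounts to identifying $u$ with $v$, keeping parallel edges and discarding loops. A constraint on three vertices is handled by Lemma \ref{twin}. The last column of Table B1 records the resulting operations. For $|B|=1$ and $|B|=2$, the theorem gives back the formulas of \cite{BFH,Hs} and \cite{vdH}.
\end{Rk}

\noindent{\bf Example.} Split $K_{3,3}$ along one of its sides into $K_{1,3}$ and $K_{2,3}$. The type in row 4 contributes
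$$(M(K_{3,3})-1)+(M(K_{4,3})-1)-3=3+4-3=4,$$
so this term attains the maximum.

\section{Partial 3-trees}

The recursion below ends in systems with at most four vertices. These are evaluated by an explicit rule in Appendix A, which proves the following lemma.

\begin{La}\label{four}
If a system $\Gamma$ has at most four vertices, then $M_F(\Gamma)$ is the same for all infinite fields $F$.
\end{La}

\begin{Tm}\label{three}
If $G$ is a partial 3-tree, then $M_F(G)$ is the same for all infinite fields $F$, and it can be computed in linear time.
\end{Tm}
\begin{proof}
We may assume that $n\ge4$. By \cite{Bo}, one can find in linear time a tree decomposition of $G$ in which every bag has four vertices and adjacent bags share three. Choose a root. For each node, and each triple in its bag, consider the children that meet the bag in that triple. Rehang them, one at a time, from a path of new nodes whose bags equal the triple. The tree still has $O(n)$ nodes, adjacent bags still share three vertices, and each node now has at most four children.

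Assign each edge of $G$ to one node whose bag contains it. For a node $t$, let $E_t$ be the graph formed by its bag and its assigned edges. Let $G_t$ be the union of these graphs over $t$ and its descendants. Let $B_t$ be the intersection of the bag of $t$ with that of its parent, with $B_t=\emptyset$ at the root.

Suppose that $t$ has children $t_1,\ldots,t_s$ and that $\tau$ is a type on $B_t$. The graph $G_{t_i}$ meets the rest of $G_t\cup\tau$ exactly in $B_{t_i}$. Applying Theorem \ref{formula} to each child in turn, we obtain
$$M(G_t\cup\tau)=\max_{\tau_1,\ldots,\tau_s}\Bigl(M(E_t\cup\tau\cup\tau_1\cup\cdots\cup\tau_s)+\sum_{i=1}^s\bigl(M(G_{t_i}\cup\tau_i)-3\bigr)\Bigr),$$
where $\tau_i$ runs over the types on $B_{t_i}$.

The first term on the right concerns one of finitely many systems with at most four vertices. By Lemma \ref{four}, its value does not depend on the infinite field. The at most 29 numbers $M(G_t\cup\tau)$ are thus obtained from those of the children by a bounded number of additions and comparisons, and these are the same for every infinite field. At the root we obtain $M(G)$.
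\end{proof}

\section{Cross-ratio graphs and the general result}

We can now state the full result.

\begin{Tm}\label{main}
For real symmetric matrices the following hold.
\begin{enumerate}
\item Separations of order at most three obey the finite formula (\ref{sep}). For partial 3-trees, $M(G)$ can be computed in linear time, and it equals $M_F(G)$ for every infinite field $F$.
\item Deciding whether $M(G)\ge m$, given a partial 4-tree $G$ and an integer $m$, is NP-hard.
\item There is a partial 4-tree on 44 vertices with $M(G)<M_{\mathbb C}(G)$.
\item There is no finite list of real-valued functions $\varphi_j,\psi_j$, defined on graphs with four labeled vertices, such that
$$M(G_1\cup G_2)=\max_j\,\bigl(\varphi_j(G_1)+\psi_j(G_2)\bigr)$$
whenever $G_1$ and $G_2$ share exactly the labeled vertices. This remains true if $G_1\cup G_2$ is required to be a partial 4-tree.
\end{enumerate}
\end{Tm}

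Part 1 is contained in Theorems \ref{formula} and \ref{three}. For the other parts we build systems whose nullity reaches a certain bound exactly when a problem about points on a projective line has a solution.

Let $f_a,f_b,f_c,f_d$ be pairwise independent linear functionals on a plane. Write $f_c=\kappa f_a+\kappa'f_b$ and $f_d=\eta f_a+\eta'f_b$. Their {\em cross-ratio} is
$$\crs(a,b,c,d)=\frac{\kappa'/\kappa}{\eta'/\eta}\in F\setminus\{0,1\}.$$
Exchanging $c$ and $d$ replaces the cross-ratio $\rho$ by $1/\rho$, and exchanging $a$ and $d$ replaces it by $1-\rho$. For five pairwise independent functionals,
\begin{equation}\label{mult}
\crs(a,b,c,d)=\crs(a,b,c,y)\,\crs(a,b,y,d).
\end{equation}

\begin{Dn}
The {\em link} $(u,v;s,t)$ consists of three new vertices $z,g,h$, the constraints $\{u,z,g\}$ and $\{v,z,h\}$, and the edges $gs,gt,hs,ht$.

The {\em test} on $(a,b,c,d)$ consists of three new vertices $p,q,r$, the edges $pc$ and $qd$, and the two links $(r,q;p,a)$ and $(r,p;q,b)$. We denote the $z$-vertices of these links by $z$ and $z'$, respectively.
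\end{Dn}

Suppose that the coordinates at $a,b,c,d$ are given by linear functionals $f_a,f_b,f_c,f_d$ on a space $U$. In a realization of the test, the four constraints express the coordinates at the $g$- and $h$-vertices in terms of those at $p,q,r,z,z'$. After this substitution, $A$ becomes a symmetric form on $U\oplus F^5$. Let $R$ consist of its five rows indexed by $p,q,r,z,z'$. Each row has five entries in the columns $p,q,r,z,z'$, and a {\em $U$-part}, which is a functional on $U$.

\begin{La}\label{test}
The $(r,p)$ entry of $R$ is never zero. If $\dim U=2$ and $f_a,f_b,f_c,f_d$ are pairwise independent, then the test has a realization with $\rank R=1$ if and only if
$$\crs(a,b,c,d)=l(1-l)\quad\text{for some }l\in F.$$
\end{La}
\begin{proof}
In a link $(u,v;s,t)$ the constraints read
$$x_g=\alpha(x_u+\theta x_z),\qquad x_h=\beta(x_v+\theta'x_z),$$
with $\alpha,\beta,\theta,\theta'$ nonzero. Put $\sigma=\alpha(a_{gs},a_{gt})$ and $\sigma'=\beta(a_{hs},a_{ht})$. In the columns $s,t$, the edges of the link contribute $\sigma$ to row $u$, $\sigma'$ to row $v$, and $\theta\sigma+\theta'\sigma'$ to row $z$. The diagonal entries at $z,g,h$ affect only the positions $(u,u)$, $(v,v)$, $(z,z)$, $(u,z)$, $(v,z)$ and their transposes. A contribution $\kappa$ in column $a$ or $b$ adds $\kappa f_a$ or $\kappa f_b$ to the $U$-part.

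Write $\sigma=(\rho_p,\rho_a)$ for the first link and $\sigma=(\rho_q,\rho_b)$ for the second. These four numbers are nonzero. Put $X=\rho_af_a$ and $Y=\rho_bf_b$. Row $r$ has the entries $\rho_p$ and $\rho_q$ in columns $p$ and $q$, and its $U$-part is $X+Y$. In particular, the first assertion holds. Let $\rho_r$ be the $(r,r)$ entry.

Assume that $\rank R=1$, so that every row is a multiple of row $r$. The $U$-part of row $z$ is a multiple of $f_a$, which is independent of $X+Y$. Hence row $z$ is zero. It follows that $\theta\sigma+\theta'\sigma'=0$ in the first link, so $\sigma'=\lambda\sigma$ there, with $\lambda\ne0$. In the same way row $z'$ is zero, and $\sigma'=\mu\sigma$ in the second link, with $\mu\neq0$.

The minor in rows and columns $p,r$ vanishes, so $\rho_r\ne0$. By symmetry, rows $p$ and $q$ are $\rho_p/\rho_r$ and $\rho_q/\rho_r$ times row $r$. Comparing the $(p,q)$ entry and the $U$-parts of these two rows gives
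$$\lambda\rho_p+\mu\rho_q=\frac{\rho_p\rho_q}{\rho_r},$$
$$a_{pc}f_c+\mu Y=\frac{\rho_p}{\rho_r}(X+Y),\qquad
a_{qd}f_d+\lambda X=\frac{\rho_q}{\rho_r}(X+Y).$$
Put $l=\lambda\rho_r/\rho_q$ and $m=\mu\rho_r/\rho_p$. The first equation says that $l+m=1$. The other two then say that $f_c$ is proportional to $X+lY$ and that $f_d$ is proportional to $mX+Y$. Therefore $\crs(a,b,c,d)=lm=l(1-l)$.

Conversely, suppose that the cross-ratio is $lm$, where $l+m=1$. Then $l$ and $m$ are nonzero. Choose nonzero multiples $X=\rho_af_a$ and $Y=\rho_bf_b$ with $f_c=X+lY$. The value of the cross-ratio shows that $a_{qd}f_d=mX+Y$ for some $a_{qd}\ne0$. Put $a_{pc}=1$, and take $\alpha=\beta=\theta'=1$ in both links. In the first link take $\sigma=(1,\rho_a)$, $\sigma'=l\sigma$ and $\theta=-l$. In the second take $\sigma=(1,\rho_b)$, $\sigma'=m\sigma$ and $\theta=-m$. Give $p,q,r$ the diagonal entry $1$ and the six link vertices the diagonal entry $0$. Then rows $z$ and $z'$ are zero, while rows $p,q,r$ are equal.
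\end{proof}

Over $\mathbb R$, the condition in the lemma is $\crs(a,b,c,d)\le1/4$. We next combine tests.

\begin{Dn}
An {\em expression} is formed from the symbol $S$ by the operations $1/E$, $1-E$, $E\cap E'$ and $E\cdot E'$. Its {\em value} is a subset of $F\setminus\{0,1\}$. We set
$$\val(S)=\{l(1-l):l\in F\}\setminus\{0,1\}.$$
The first two operations act elementwise, the third is intersection, and
$$\val(E\cdot E')=\{st:s\in\val(E),\ t\in\val(E')\}\setminus\{1\}.$$
\end{Dn}

To {\em attach} an expression to an ordered quadruple $(a,b,c,d)$ of vertices, we proceed recursively.
\begin{itemize}
\item For $S$, add a test on $(a,b,c,d)$.
\item For $1/E$, attach $E$ to $(a,b,d,c)$. For $1-E$, attach $E$ to $(d,b,c,a)$.
\item For $E\cap E'$, attach both $E$ and $E'$ to $(a,b,c,d)$.
\item For $E\cdot E'$, add a new vertex $y$ and the constraints $\{a,b,y\}$ and $\{c,d,y\}$. Then attach $E$ to $(a,b,c,y)$ and $E'$ to $(a,b,y,d)$.
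\end{itemize}
The system $\Gamma(E)$ starts from a {\em root} quadruple $(a,b,c,d)$ with the constraints $\{a,b,c\}$, $\{a,b,d\}$, $\{a,c,d\}$, and has $E$ attached to it. The four root vertices and the vertices $y$ are its {\em points}. The constraints among points are its {\em line constraints}.

If there are $k$ points and $N$ tests, then there are $2k-5$ line constraints and $4N$ other constraints. Let $G(E)$ be the simple graph obtained from $\Gamma(E)$ by replacing every constraint as in Lemma \ref{twin}. Its size is linear in the length of $E$.

\begin{La}\label{width}
$G(E)$ is a partial 4-tree.
\end{La}
\begin{proof}
Begin with the root quadruple as a bag. Each time a point $y$ is added to a quadruple, join the bag $\{a,b,c,d,y\}$ to a bag containing that quadruple.

For a test on $(a,b,c,d)$, join to a bag containing the quadruple the path of bags
$$\{a,b,c,d,p\},\quad\{a,b,d,p,q\},\quad\{a,b,p,q,r\}.$$
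The last of these contains $\{u,v,s,t\}$ for each of the two links $(u,v;s,t)$. For each link, join $\{u,v,s,t,z\}$ to it, and to this new bag join $\{u,z,g,s,t\}$ and $\{v,z,h,s,t\}$.

Every edge and every constraint of $\Gamma(E)$ now lies in a bag. For each vertex $y'$ that replaces a constraint $C$, join $C\cup\{y'\}$ to a bag containing $C$. All bags have at most five vertices.
\end{proof}

\begin{La}\label{value}
If $\Gamma(E)$ has $k$ points and $N$ tests, then
$$M(G(E))\le 3k-6+8N,$$
with equality if and only if $\val(E)\neq\emptyset$.
\end{La}
\begin{proof}
By Lemma \ref{twin}, it suffices to prove the same statement for $M(\Gamma(E))$ with the bound $k-1+4N$.

Call an assignment of functionals $f_x$ on a plane to the points {\em good} if it has two properties. Every quadruple occurring in the construction is pairwise independent, and every tested quadruple has its cross-ratio in $\val(S)$. By induction on $E$, pairwise independent functionals on the root extend to a good assignment exactly when their cross-ratio lies in $\val(E)$. Only the product needs comment. If $\crs(a,b,c,d)=st$ with $s,t\notin\{0,1\}$, choose $f_y$ with $\crs(a,b,y,d)=t$. Then $f_y$ is independent of each of the other four functionals, and (\ref{mult}) gives $\crs(a,b,c,y)=s$. The converse is also (\ref{mult}). So a good assignment exists if and only if $\val(E)\ne\emptyset$.

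Take a realization of $\Gamma(E)$. Let $U$ be the space of vectors on the points that satisfy the line constraints, and let $f_x$ be the coordinate functionals on $U$. The coordinates at the root vertices $a,b$ determine all the others, so $\dim U\le2$. Every constraint of a test contains a vertex that lies in no other constraint. Hence
$$\dim\ker P^t=(2k-5)-(k-\dim U)=k-5+\dim U,$$
and $\ker P=U\oplus(F^5)^N$, with one summand $F^5$ for each test.

The form $A|_{\ker P}$ has no entries between different tests, and by Lemma \ref{test} the diagonal block of each test is nonzero. Its rank is therefore at least $N$. The rank is at least $N+1$ if some test has $\rank R\geq 2$: take two independent rows of that test together with row $r$ of every other test. Lemma \ref{null} now gives
$$\nul\hat A\le(k-5+\dim U)+(\dim U+5N-N)\le k-1+4N.$$

Suppose that equality holds. Then $\dim U=2$, and every test has $\rank R=1$. The root functionals $f_a,f_b$ are independent. If three functionals satisfy a relation with nonzero coefficients and two of them are independent, then all three are pairwise independent. Applying this to the line constraints in their order of creation shows that every quadruple is pairwise independent. By Lemma \ref{test}, the assignment $f$ is good.

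Conversely, take a good assignment. For each line constraint, use the linear relation among its three functionals, which has nonzero coefficients. Then $\dim U=2$. Realize every test with $\rank R=1$. Eliminating the coordinate $r$ of each test by a Schur complement makes the other rows of that test zero and leaves a symmetric form on $U$. By Lemma \ref{diag}, this form can be canceled by the diagonal entries at the root vertices $a,b,c$. These entries do not occur in any $R$. Now $A|_{\ker P}$ has rank $N$, and equality holds.
\end{proof}

From here on $F=\mathbb R$, so that $\val(S)=(-\infty,1/4]\setminus\{0\}$. We do not distinguish an expression from its value.

\begin{La}\label{const}
For every integer $n\ge2$, there are expressions of length $O(\log n)$ with the values $\{n\}$ and $\{2,2n\}$. They can be constructed in polynomial time.
\end{La}
\begin{proof}
We first obtain a single number from the inequality. Put
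\begin{align*}
I&=1/(1-S)=(0,\tfrac43]\setminus\{1\},\\
J&=S\cap I=(0,\tfrac14],\\
K&=1/(1-I\cdot J)=(1,\tfrac32].
\end{align*}
The set $I\cdot K$ lies in $(0,2]$ and contains $2$. The set $(I\cdot K)\cdot J$ lies in $(0,\frac12]$ and contains $\frac12$. Hence
$$(I\cdot K)\cap1/\bigl((I\cdot K)\cdot J\bigr)=\{2\},$$
and $1-\{2\}=\{-1\}$. For $n\ge2$ we have
$$\{2n\}=\{2\}\cdot\{n\},\qquad\{n+1\}=1-\{-1\}\cdot\{n\}.$$
Following the binary expansion of $n$ gives $\{n\}$ with length $O(\log n)$. We also obtain $\{-2\}$, and $\{n/n'\}$ for distinct integers $n,n'\ge2$.

Next we obtain a set with two elements. We have
$$H=(\{2\}\cdot S)\cap(\{-2\}\cdot S)=[-\tfrac12,\tfrac12]\setminus\{0\},$$
and so $(1/H)\cap(\{4\}\cdot H)=\{-2,2\}$. Finally,
$$\{n+1\}\cdot\Bigl(1-\{-2,2\}\cdot\Bigl\{\frac{2n-2}{4n+4}\Bigr\}\Bigr)=\{2,2n\}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 2--4]
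Part 2. The problem {\sc Subset Product} asks, for positive integers $a_1,\ldots,a_s$ and $b$, whether some of the $a_i$ have product $b$. It is NP-complete \cite[Problem SP14]{GJ}. We may assume that $s\geq1$ and that every $a_i\ge2$. By Lemma \ref{const}, the expression
$$E=\bigl(\{2,2a_1\}\cdot\{2,2a_2\}\cdots\{2,2a_s\}\bigr)\cap\{2^sb\}$$
can be written down in polynomial time. No partial product equals $1$, so $\val(E)$ is nonempty exactly when the answer is yes. By Lemma \ref{value}, this happens exactly when $M(G(E))\ge3k-6+8N$. By Lemma \ref{width}, $G(E)$ is a partial 4-tree.

Part 3. Take $E=S\cap(1-S)$. Here $k=4$ and $N=2$, and there are 11 constraints, so $G(E)$ has $4+18+22=44$ vertices. The value of $E$ is empty over $\mathbb R$, and it is $\mathbb C\setminus\{0,1\}$ over $\mathbb C$. Lemma \ref{value} holds over both fields. It gives $M(G(E))\le21$ and $M_{\mathbb C}(G(E))=22$.

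Part 4. For integers $i,i'\ge2$, the partial 4-tree $G(\{i\}\cap\{i'\})$ is a union $G_i\cup H_{i'}$ along the root quadruple. Here $G_i=G(\{i\})$, and $H_{i'}$ consists of the root vertices and everything added in attaching $\{i'\}$. The bound of Lemma \ref{value} has the form $\alpha_i+\beta_{i'}$. Thus
$$M(G_i\cup H_{i'})\le\alpha_i+\beta_{i'},\quad\text{with equality if and only if }i=i'.$$
Suppose that a finite list $\varphi_j,\psi_j$ existed. Then for some $i\ne i'$, one index $j$ would attain the maximum for both $G_i\cup H_i$ and $G_{i'}\cup H_{i'}$. Using this index for the two mixed unions gives
$$M(G_i\cup H_{i'})+M(G_{i'}\cup H_i)\ge\alpha_i+\beta_i+\alpha_{i'}+\beta_{i'},$$
which is a contradiction.
\end{proof}

\begin{Rk}
The proof of hardness uses the order of $\mathbb R$. Over an algebraically closed field every cross-ratio passes the test, and we do not know the complexity of $M_{\mathbb C}$ on partial 4-trees. We also do not claim that the problem in part 2 belongs to NP.
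\end{Rk}

\appendix
\section*{Appendix A}

Here we prove Lemma \ref{four}. Let $F$ be infinite, and let $\Gamma$ have $m$ constraints and a vertex set $V$ with $|V|\le4$. For a subspace $W\subseteq F^V$, let $f_v$ be the coordinate functionals on $W$. The linear dependencies among the $f_v$ define a matroid on $V$, which we call the matroid of $W$.

Call $W$ {\em admissible} if every constraint is a union of circuits of this matroid, and the matroid is not the uniform matroid $U_{3,4}$. Let $\mu(W)$ be the largest value of $\dim\rad(A|_W)$ over the matrices $A$ allowed by the edges of $\Gamma$. We claim that
\begin{equation}\tag{A.1}\label{base}
M(\Gamma)=m-|V|+\max_{W\text{ admissible}}\bigl(\dim W+\mu(W)\bigr).
\end{equation}

For any realization, $W=\ker P$ is admissible. Indeed, each constraint is the support of a dependency. Moreover $U_{3,4}$ cannot occur, since $W\ne F^V$ forces a dependent set with at most three elements. Lemma \ref{null} now shows that the left side of (\ref{base}) is at most the right side.

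Conversely, let $W$ be admissible. Since $F$ is infinite, each constraint is the support of a vector in $W^\perp$. These vectors form a matrix $P$ with $W\subseteq W'=\ker P$. For every $A$,
$$\dim\rad(A|_{W'})\ge\dim\rad(A|_W)-(\dim W'-\dim W).$$
Lemma \ref{null} then gives the reverse inequality, and (\ref{base}) follows.

Every matroid on at most four elements is representable over every infinite field. It remains to express $\mu(W)$ in terms of the matroid of $W$ and the edges of $\Gamma$, in a way that does not involve $F$.

Delete the vertices with $f_v=0$, and identify vertices whose functionals are proportional, keeping parallel edges and discarding loops. The constants of proportionality are absorbed into the edge weights, so $\mu(W)$ is unchanged. What remains is a multigraph $H$ with a simple matroid on its vertices. There are three cases.

\medskip\noindent{\bf Case 1.} The matroid is free. Then $\mu(W)=M(H)$. A multiple edge allows an arbitrary entry. So $M(H)$ is the largest value of $M$ on the simple graphs obtained by deleting each multiple edge or making it single.

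The parameter $M$ adds over components. For a connected simple graph on at most four vertices, it is $1$ for a path, $3$ for $K_4$, and $2$ otherwise. To see the upper bounds, note that a path has a triangular submatrix of order one less than its own, and that a connected graph with a matrix of rank one is complete. For the lower bounds, use the Laplacian for a path, the all-ones matrix for $K_3$ and $K_4$, and the adjacency matrix for $K_{1,3}$ and $C_4$. Each of the two remaining graphs is a union of two cliques, and has a matrix that is a sum of two matrices of rank one.

\medskip\noindent{\bf Case 2.} The matroid has rank two and at least three elements. By Lemma \ref{diag}, the diagonal of $A$ can be chosen so that $A|_W=0$. Hence $\mu(W)=2$.

\medskip\noindent{\bf Case 3.} Three elements, say $1,2,3$, form a circuit, and $f_4$ is independent of them. Then $W=W_0\oplus F$ with $\dim W_0=2$, and
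$$A|_W=\begin{bmatrix}Q&c\\ c^t&\delta\end{bmatrix},\qquad c=a_{14}f_1+a_{24}f_2+a_{34}f_3.$$
By Lemma \ref{diag}, the diagonal of $A$ lets us choose $Q$ and $\delta$ freely. Taking $Q=cc^t$ and $\delta=1$ shows that $\mu(W)\ge2$.

We have $\mu(W)=3$ exactly when $c=0$ is possible, that is, when $(a_{14},a_{24},a_{34})$ can be a multiple of the relation among $f_1,f_2,f_3$. This happens exactly when each of the pairs $14,24,34$ carries at least one edge, or none of them carries exactly one edge.

\medskip
The only other simple matroid on at most four elements is $U_{3,4}$, which was excluded. None of the three answers depends on $F$, and Lemma \ref{four} is proved. \qed

\section*{Appendix B}

\noindent{\bf Table B1.} The 29 types on $B=\{u,v,w\}$. Each row is taken with all choices of which vertices play the roles shown. In rows 3 and 7, choices that describe the same operation are counted once.

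\begin{center}\small
\begin{tabular}{c|l|l|c|p{5.2cm}}
Row&Constraints&Edges&Number&Operation on a graph\\ \hline
1&none&any subset of $uv,uw,vw$&8&add these edges\\
2&$\{u\}$&none, or $vw$&6&delete $u$; add the edge, if any\\
3&$\{u,v\}$&none, or $uw$&6&add the edge, if any; identify $u$ and $v$\\
4&$\{u,v,w\}$&none&1&add two vertices, each joined to $u,v,w$; subtract $1$ from $M$\\
5&$\{u\},\{v\}$&none&3&delete $u$ and $v$\\
6&$\{u\},\{v,w\}$&none&3&delete $u$; identify $v$ and $w$\\
7&$\{u,v\},\{v,w\}$&none&1&identify $u$, $v$ and $w$\\
8&$\{u\},\{v\},\{w\}$&none&1&delete $u$, $v$ and $w$
\end{tabular}
\end{center}

\end{document}
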